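\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\en}{\dot H^1\times L^2}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Conditional scattering for Adkins--Nappi wave maps]
{A short proof of conditional global existence and scattering
for a semi-linear Skyrme equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adkins--Nappi equation is a semi-linear, energy super-critical relative of
the Skyrme model. Lawrie proved that an equivariant solution of degree zero
whose critical norm remains bounded is global and scatters. We give a short,
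self-contained proof of this theorem. It uses no concentration compactness, no
channels of energy, and no large data theorem for the quintic wave equation.
It rests on one Morawetz estimate, obtained by completing a square. Applied to
the solution, this estimate produces a final state. Applied to a difference, it
shows that the solution coincides with the perturbative solution having that
final state.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large solutions of a model of Skyrme type proposed by
Adkins and Nappi \cite{AN}. We first recall the problem from which it arose.

A $1$-equivariant wave map from $\R^{1+3}$ to $\Sp^3$ is described by an angle
$\psi(t,r)$ which solves
\[
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin2\psi}{r^2}=0 .
\]
Shrinking a solution lowers its energy. Accordingly there are no solitons, and
singularities can form in finite time \cite{Shatah}. Skyrme \cite{Skyrme}
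obtained solitons by adding a quartic term to the Lagrangian. For the resulting
equivariant equation, small data scattering is proved in \cite{GNR}, and stable
soliton resolution in a recent preprint of Jeong \cite{Jeong}. Another remedy is
to remove a ball from the domain. Relaxation to a harmonic map was then proved
by Lawrie and Schlag \cite{LS} in degree zero, and by Kenig, Lawrie and Schlag
\cite{KLS} in every degree.

\subsection{Adkins--Nappi wave maps}
Adkins and Nappi instead couple the map to a $1$-form. In the equivariant
setting the $1$-form can be eliminated (see \cite[Section 1.1]{L}), which leaves
\begin{equation}\label{an}
\begin{aligned}
&\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin2\psi}{r^2}
+\frac{g(\psi)g'(\psi)}{r^4}=0,\qquad \vec\psi(0)=(\psi_0,\psi_1),\\
&g(\psi):=\psi-\sin\psi\cos\psi,\qquad g'(\psi)=1-\cos2\psi=2\sin^2\psi .
\end{aligned}
\end{equation}
Here $\vec\psi=(\psi,\psi_t)$. The conserved energy is
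\[
\E(\vec\psi)=\int_0^\infty\Big[\frac{r^2}2(\psi_t^2+\psi_r^2)+V(r,\psi)\Big]dr,
\qquad V(r,\psi):=\sin^2\psi+\frac{g(\psi)^2}{2r^2}.
\]
Let $\E_0$ be the set of finite energy pairs of degree zero, that is, with
$\psi_0(0)=\psi_0(\infty)=0$. Let $\HH\subset\E_0$ consist of those for which
\[
\|(\psi_0,\psi_1)\|_{\HH}
:=\|(\psi_0,\psi_1)\|_{(\dot H^2\times\dot H^1)\cap(\en)(\R^3)}<\infty .
\]
At small scales the critical space is $\dot H^2\times\dot H^1$, one derivative
above the energy. A \emph{solution} on an interval $I$ is a function
$\vec\psi\in C(I;\HH)$ satisfying the equation in the sense of distributions
for $r>0$. We prove the main theorem of \cite{L}.

\begin{thm}[Lawrie]\label{main}
For every $(\psi_0,\psi_1)\in\HH$, the problem \eqref{an} has a unique maximal
solution, defined on an interval $(T_-,T_+)\ni0$. If
\begin{equation}\label{hyp}
\sup_{t\in[0,T_+)}\|\vec\psi(t)\|_{\HH}<\infty,
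\end{equation}
then $T_+=\infty$, and there is a solution $\vec\varphi\in C(\R;\HH)$ of
\begin{equation}\label{linear}
\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac2{r^2}\varphi=0
\end{equation}
such that $\|\vec\psi(t)-\vec\varphi(t)\|_{\HH}\to0$ as $t\to\infty$. The same
holds backward in time.
\end{thm}

\begin{rem}
The data are written as elements of $\E_0$ in \cite[Theorem 1.1]{L}. The
hypothesis \eqref{hyp} at $t=0$ places them in $\HH$, and the Cauchy problem is
solved there for data in $\HH$; see \cite[Theorem 3.2]{L}. Our uniqueness
statement requires no auxiliary space-time norm.
\end{rem}

\begin{rem}
The proof in \cite{L} follows the scheme of Kenig and Merle \cite{KM08}. It
builds a minimal counterexample from a profile decomposition \cite{BG} with two
kinds of profiles. The concentrating ones are handled by quoting the
conditional scattering theorem for the defocusing quintic equation in
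$\R^{1+5}$ from \cite{KM11} (see also \cite{KV}). The counterexample is then
excluded by channels of energy \cite{DKM5,KLS} and a study of stationary
solutions. Lawrie and Rodriguez \cite{LR} extended the theorem to every degree
by the same scheme; we treat only degree zero. The argument of \cite{Jeong} for
the Skyrme equation avoids profile decompositions, but it uses channels of
energy and the sub-critical behavior of that equation near the origin.
\end{rem}

Our proof is carried out for $u=\psi/r$, which solves a radial wave equation in
$\R^{1+5}$. Its one large data ingredient is Proposition \ref{mor}, a bound for
$\iint\psi^2r^{-1}\,dr\,dt$ that allows a forcing term. By this bound, a
solution satisfying \eqref{hyp} approaches a free wave $v$ in the
\emph{energy} norm as $t\to T_+$, whether $T_+$ is finite or not, and
$\vec v(0)\in\HH$. The small data theory, started at $T_+$, gives a solution
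$w$ that approaches $v$ in $\HH$. The same Morawetz bound, applied to $u-w$,
shows that $u=w$ near $T_+$. In this last step only $w$ needs to be controlled
in a critical space-time norm, which is how the super-criticality is avoided.
Beyond the Hardy and Sobolev inequalities and the maximal theorem, we quote
nothing.

Several ideas come from earlier work. The multiplier method is Morawetz's
\cite{M}, and weights glued at a sphere are in the style of Perthame and Vega
\cite{PV}. Lawrie and Schlag \cite{LS} found that a virial functional is
coercive in degree zero; their weight is $r$, and their proof is a phase plane
analysis. The weight $r^2$ used here underlies the Pohozaev identity for
stationary solutions in \cite[Lemma 2.3]{L}. Weak--strong uniqueness for
defocusing wave equations is due to Struwe \cite{St99,St06}, by an energy
argument. Arguing backward from the state at the final time is familiar from
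\cite{ESS}, and solving the equation from that state is how the regular part of
a blow-up solution is defined in \cite{DKM1}. We have not found elsewhere the
sum of squares \eqref{square}, or this use of weak--strong uniqueness to prove
conditional scattering.

\section{Preliminaries}

We write $X\lesssim_AY$ if $X\le CY$ with $C$ depending only on $A$. Norms of
radial functions on $\R^d$ are taken with the measure $r^{d-1}dr$. In
particular, on $\R^3$,
\[
\|\psi\|_{\dot H^1}^2=\int_0^\infty r^2\psi_r^2\,dr,\qquad
\|\psi\|_{\dot H^2}^2=\int_0^\infty(r^2\psi_{rr}^2+2\psi_r^2)\,dr .
\]

\begin{lem}\label{basic}
Let $\vec\psi=(\psi,\psi_1)\in\HH$ with $\|\vec\psi\|_{\HH}\le A$. Then
\begin{gather}
\int_0^\infty\psi^2\,dr\le4\|\psi\|_{\dot H^1}^2,\qquad
\int_0^\infty\frac{\psi^2}{r^2}\,dr\le4\int_0^\infty\psi_r^2\,dr\lesssim A^2,
\label{hardy}\\
|\psi(r)|\le r^{-1/2}\|\psi\|_{\dot H^1},\qquad |\psi(r)|\lesssim Ar^{1/2},
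\label{point}\\
\|\vec\psi\|_{\en}^2\lesssim\E(\vec\psi)\lesssim_A\|\vec\psi\|_{\en}^2 .
\label{energy}
\end{gather}
Moreover, pairs of functions in $C_c^\infty((0,\infty))$ are dense in $\HH$.
\end{lem}

\begin{proof}
Since $\psi(0)=\psi(\infty)=0$, the bounds \eqref{hardy} are Hardy's
inequalities, and \eqref{point} follows by integrating $\psi_r$ from $\infty$,
respectively from $0$, and using Cauchy--Schwarz. As
$|g(\psi)|\lesssim|\psi|^3$, we get $0\le V(r,\psi)\lesssim_A\psi^2$ from
\eqref{point}, and \eqref{energy} follows. For density, cut off near $0$ and
$\infty$, control the errors by Hardy's inequalities, and mollify.
\end{proof}

\section{Small data theory}

\subsection{$5d$ reduction}
Set $\psi=ru$ and regard $u$ as a radial function on $\R^5$. With
$\Box=\p_t^2-\Delta$ and $\Delta=\p_r^2+\frac4r\p_r$, equation \eqref{an}
becomes
\begin{equation}\label{ueq}
\Box u+\NN(u)=0,\qquad
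\NN(u)=\NN(r,u):=-\frac{2g(ru)}{r^3}+\frac{(gg')(ru)}{r^5},
\end{equation}
and \eqref{linear} becomes $\Box v=0$. For $\psi\in C_c^\infty((0,\infty))$,
integration by parts gives
\begin{equation}\label{norms}
\|u\|_{\dot H^1(\R^5)}^2=\int_0^\infty(r^2\psi_r^2+2\psi^2)\,dr,\qquad
\|\Delta u\|_{L^2(\R^5)}^2=\int_0^\infty(r^2\psi_{rr}^2+6\psi_r^2)\,dr .
\end{equation}
By \eqref{hardy} and density, $\vec\psi\mapsto\vec u$ is therefore an
isomorphism from $\HH$ onto the radial part of
$(\dot H^2\times\dot H^1)\cap(\en)(\R^5)$, and the two $\en$ norms are
equivalent. From now on $\HH$ denotes this space as well, and all norms of
$u,v,w,z,F,G$ are taken on $\R^5$. We use the norm
\[
\|\vec u\|_{\HH}^2=\|\vec u\|_{\dot H^2\times\dot H^1}^2+\|\vec u\|_{\en}^2,
\]
which is preserved by the free propagator $S(t)$.

If $\vec u\in C(I;\HH)$, then $u\in C(I;L^6\cap L^{10})$ by Sobolev embedding,
so $\Delta u$ and $\NN(u)$ lie in $C(I;L^2)$. Thus \eqref{ueq} holds in
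$C(I;L^2)$ for every solution, and Duhamel's formula is valid in $\en$.
Theorem \ref{main} is equivalent to the following statement, together with its
time reversal.

\begin{thm}\label{umain}
For data $\vec u(0)\in\HH$, equation \eqref{ueq} has a unique maximal solution
$\vec u\in C((T_-,T_+);\HH)$. If $\|\vec u(t)\|_{\HH}\le A$ on $[0,T_+)$, then
$T_+=\infty$ and $\|\vec u(t)-S(t)\vec v_0\|_{\HH}\to0$ as $t\to\infty$ for some
$\vec v_0\in\HH$.
\end{thm}

\begin{lem}\label{nonlin}
Let $u,w$ be radial and bounded by $A$ in $\dot H^1\cap\dot H^2(\R^5)$. Then
\begin{align}
|\NN(u)-\NN(w)|&\lesssim_Ar^{-3/2}(|u|+|w|)\,|u-w|,\label{N1}\\
|\NN(u+w)-\NN(u)-\NN(w)|&\lesssim_Ar^{-3/2}|u|\,|w|,\label{N2}\\
|\NN(u)|&\lesssim_Ar^{-3}|u|,\label{N3}\\
\|\NN(u)\|_{H^1}&\lesssim_A\|u\|_{L^\infty}
\big(\|u\|_{L^\infty}+\|r^{-3/2}u\|_{L^2}\big).\label{N4}
\end{align}
\end{lem}

\begin{proof}
We have $|g^{(k)}(\rho)|\lesssim|\rho|^{3-k}$ for $0\le k\le3$. Hence, uniformly
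in $r$,
\[
|\p_y^k\NN(r,y)|\lesssim|y|^{3-k}+|y|^{5-k}\quad(0\le k\le2),\qquad
|r\p_r\NN(r,y)|\lesssim|y|^3+|y|^5 .
\]
By \eqref{point}, $|u|+|w|\lesssim A\min(r^{-1/2},r^{-3/2})$. It follows that
\[
|\p_y^2\NN(r,y)|\lesssim_Ar^{-3/2}\qquad\text{for }|y|\le|u(r)|+|w(r)| .
\]
Since $\NN$ and $\p_y\NN$ vanish at $y=0$, Taylor's formula gives \eqref{N1} and
\eqref{N2}. In particular $|\NN(u)|\lesssim_Ar^{-3/2}u^2$, which gives
\eqref{N3} and the $L^2$ part of \eqref{N4}. Finally,
\[
|\nabla(\NN(u))|\lesssim(u^2+u^4)\Big(|u_r|+\frac{|u|}r\Big)
\lesssim_A\|u\|_{L^\infty}^2\Big(1+\frac1r\Big)\Big(|u_r|+\frac{|u|}r\Big),
\]
and the product of the last two factors is $O(A)$ in $L^2(\R^5)$ by
\eqref{hardy}.
\end{proof}

\subsection{Local solutions and wave operators}
For a time interval $J$, put
\[
\|u\|_{Y(J)}:=\|u\|_{L^2_t(J;L^\infty_x)}+\|r^{-3/2}u\|_{L^2_t(J;L^2_x)} .
\]
The following estimates are well known. The maximal function argument is that
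of Klainerman and Machedon \cite{KlM}, and the second estimate goes back to
\cite{M}.

\begin{lem}\label{strich}
Radial free waves $v$ in $\R^{1+5}$ satisfy
\begin{equation}\label{free}
\|v\|_{L^2_tL^\infty_x}\lesssim\|\vec v(0)\|_{\dot H^2\times\dot H^1},\qquad
\|r^{-3/2}v\|_{L^2_tL^2_x}\lesssim\|\vec v(0)\|_{\en}.
\end{equation}
For radial $G$ and any interval $J$,
\begin{equation}\label{dual}
\Big\|\int_JS(-\tau)(0,G(\tau))\,d\tau\Big\|_{L^2\times\dot H^{-1}}
\lesssim\|r^{3/2}G\|_{L^2_t(J;L^2_x)} .
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider $v=e^{it|\nabla|}f$ with $f$ radial and Schwartz. Using
polar coordinates in frequency,
\[
v(t,r)=C\int_0^\infty e^{it\lambda}j(r\lambda)\hat f(\lambda)\lambda^4\,d\lambda,
\qquad j(\rho):=\frac34\int_{-1}^1e^{i\rho y}(1-y^2)\,dy .
\]
Here $j(0)=1$ and $|j(\rho)|\lesssim(1+\rho)^{-2}$. By Plancherel in $t$,
\[
\|v(\cdot,r)\|_{L^2_t}^2
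=C'\int_0^\infty|j(r\lambda)|^2|\hat f(\lambda)|^2\lambda^8\,d\lambda .
\]
Integrating against $r\,dr$ gives the second bound in \eqref{free}. Taking $r=0$
gives $\|v(\cdot,0)\|_{L^2_t}\lesssim\|f\|_{\dot H^2}$. Since
$v(t,r)=\frac34\int_{-1}^1v(t+ry,0)(1-y^2)\,dy$, the maximal theorem yields the
first bound. The estimate \eqref{dual} is the dual of the second bound.
\end{proof}

\begin{prop}[Small data theory]\label{small}
For each $A>0$ there is $\delta_0(A)>0$ with the following property. Let $v$ be
a free wave with $\|\vec v(0)\|_{\HH}\le A$, let $J$ be an interval with
$\|v\|_{Y(J)}\le\delta\le\delta_0(A)$, and let $T$ be a point of $J$ or an
endpoint, possibly infinite. Then \eqref{ueq} has a solution $w$ on $J$ such
that
\[
\sup_J\|\vec w\|_{\HH}\le2A,\qquad\|w\|_{Y(J)}\le2\delta,\qquad
\lim_{t\to T}\|\vec w(t)-\vec v(t)\|_{\HH}=0 .
\]
\end{prop}

\begin{proof}
Consider the radial functions $w$ with
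$\|w\|_{L^\infty(J;\dot H^1\cap\dot H^2)}\le2A$ and $\|w\|_{Y(J)}\le2\delta$.
By lower semicontinuity of these norms, they form a complete metric space for
$d(w,\tilde w)=\|r^{-3/2}(w-\tilde w)\|_{L^2(J;L^2)}$. Define
\[
\Gamma w(t):=v(t)-\int_T^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}\,
\NN(w(\tau))\,d\tau .
\]
Minkowski's inequality, \eqref{free}, \eqref{N4} and \eqref{N1} give
\begin{align*}
\sup_J\|(\Gamma w,\p_t\Gamma w)-\vec v\|_{\HH}+\|\Gamma w-v\|_{Y(J)}
&\lesssim\|\NN(w)\|_{L^1(J;H^1)}\lesssim_A\delta^2,\\
d(\Gamma w,\Gamma\tilde w)\lesssim\|\NN(w)-\NN(\tilde w)\|_{L^1(J;L^2)}
&\lesssim_A\delta\,d(w,\tilde w).
\end{align*}
For small $\delta_0$, $\Gamma$ is thus a contraction of this space. Its fixed
point has $\NN(w)\in L^1(J;H^1)$, so $\vec w\in C(J;\HH)$ and
$\vec w(t)-\vec v(t)\to0$ in $\HH$ as $t\to T$.
\end{proof}

\section{A Morawetz estimate}

The next proposition carries no smallness assumption, and its constant does not
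depend on the time interval.

\begin{prop}\label{mor}
Let $I$ be a compact interval. Suppose that $\vec u\in C(I;\HH)$ and
$F\in C(I;L^2)$ satisfy
\[
\Box u+\NN(u)=F,\qquad\sup_I\|\vec u\|_{\HH}\le A .
\]
Then, for every $t_0\in I$,
\[
\sup_I\|\vec u\|_{\en}+\|r^{-3/2}u\|_{L^2(I;L^2)}
\lesssim_A\|\vec u(t_0)\|_{\en}+\|F\|_{L^1(I;L^2)} .
\]
\end{prop}

For the proof we return to $\psi=ru$, which solves
\begin{equation}\label{forced}
r^2\psi_{tt}-(r^2\psi_r)_r+\p_\psi V(r,\psi)=r^3F .
\end{equation}

\subsection{The multiplier identity}
To a weight $a(r)$ we attach $b:=a/r+a'/2$. We use the weight $a=1$, for which
$b=1/r$, and the $C^1$ weight $a=a_R$ given by
\[
\begin{array}{llll}
a_R=r^2, & a_R'=2r, & b=2r & \text{for }r\le R,\\[2pt]
a_R=2R^2-R^4r^{-2},\quad & a_R'=2R^4r^{-3},\quad & b=2R^2r^{-1}\quad
& \text{for }r\ge R .
\end{array}
\]
In both cases $b$ is positive and locally Lipschitz on $(0,\infty)$, the
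functions $a$ and $rb$ are bounded, and $a/r^2$ is non-increasing. For linear
combinations $a$ of these two weights, define
\begin{align*}
Q_a(\vec\psi)&:=\int_0^\infty r^2\psi_t\,(a\psi_r+b\psi)\,dr,\\
B_a(\psi)&:=\int_0^\infty\big[r^2a'\psi_r^2+r^2b'\psi\psi_r+b\psi\sin2\psi
-a'\sin^2\psi\big]\,dr\\
&\qquad+\int_0^\infty\Big[\frac b{r^2}\,\psi\,g(\psi)g'(\psi)
-\frac12\Big(\frac a{r^2}\Big)'g(\psi)^2\Big]\,dr .
\end{align*}
Both are linear in $a$. By Lemma \ref{basic}, $Q_a$ is a bounded quadratic form
on $\en$, and $B_a$ is continuous on $\HH$.

\begin{lem}\label{identity}
In the setting of Proposition \ref{mor},
\[
\frac d{dt}\E(\vec\psi)=\int_0^\infty r^3F\psi_t\,dr,\qquad
\frac d{dt}Q_a(\vec\psi)=-B_a(\psi)+\int_0^\infty r^3F\,(a\psi_r+b\psi)\,dr .
\]
\end{lem}

\begin{proof}
The equation shows that $\vec u\in C^1(I;\en)$, so we may differentiate under
the integral signs and insert \eqref{forced}. What remains are integrations by
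parts at a fixed time. All the terms in them are continuous on $\HH$, so by
density we may assume $\psi,\psi_t\in C_c^\infty((0,\infty))$. The energy
identity is then immediate. Since $r^2b=\frac12(r^2a)'$, we also find
\begin{align*}
\int r^2\psi_t(a\psi_{tr}+b\psi_t)\,dr&=0,\\
\int(r^2\psi_r)_r(a\psi_r+b\psi)\,dr
&=-\int\big[r^2a'\psi_r^2+r^2b'\psi\psi_r\big]\,dr,\\
-\int a\psi_r\,\p_\psi V\,dr
&=\int\Big[a'\sin^2\psi+\frac12\Big(\frac a{r^2}\Big)'g(\psi)^2\Big]\,dr .
\end{align*}
Adding these to $-\int b\psi\,\p_\psi V\,dr$ gives $-B_a(\psi)$.
\end{proof}

\subsection{Positivity}
The classical weight $a=1$ produces the term $r^{-1}\psi\sin2\psi$, which can be
negative when $|\psi|>\pi/2$. The weight $a_R$ compensates for it.

\begin{lem}\label{positive}
Let $(\psi,0)\in\HH$, $R\ge\max\big(1,\,4\int_0^\infty r^2\psi_r^2\,dr\big)$,
$\mu=(2R)^{-2}$ and $a=a_R+\mu$. Then
\[
B_a(\psi)\ge\frac{\mu^2}2\int_0^\infty\frac{\psi^2}r\,dr .
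\]
\end{lem}

\begin{proof}
Write $s=\sin\psi$, $c=\cos\psi$ and $g=g(\psi)$, and note that $\psi g\ge0$.
By \eqref{point}, which depends on the degree being zero,
\begin{equation}\label{outside}
|\psi(r)|\le\tfrac12\qquad\text{for }r\ge R .
\end{equation}

We first show that the first integral in $B_{a_R}(\psi)$ is non-negative. Put
\[
W:=r\psi_r+\psi+sc,\qquad P:=\int_0^Rr\,(W^2+s^4)\,dr .
\]
For $r\le R$ the integrand is a sum of squares up to a derivative:
\begin{equation}\label{square}
2r^3\psi_r^2+2r^2\psi\psi_r+4r\psi sc-2rs^2
=2r\,(W^2+s^4)-\p_r\big(r^2\psi^2+2r^2s^2\big).
\end{equation}
This is checked by expanding $W^2$ and using $s^2c^2+s^4=s^2$. For $r\ge R$ we
have $\psi\sin2\psi\ge s^2$ by \eqref{outside}, so there the integrand is
\[
\frac{2R^4}r\psi_r^2-2R^2\psi\psi_r
+\frac{2R^2}r\Big(\psi\sin2\psi-\frac{R^2}{r^2}s^2\Big)\ge-R^2\p_r(\psi^2).
\]
The two boundary terms $R^2\psi(R)^2$ cancel, and the whole integral is at least
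$2P-2R^2s(R)^2$. To control $s(R)$, observe that
\[
\p_r\big[\tfrac12r^2(\psi+sc)\big]=r\,(W-s^2\cdot r\psi_r).
\]
By Cauchy--Schwarz and the choice of $R$,
\[
\tfrac14R^4(\psi+sc)^2(R)\le P\int_0^Rr\,(1+r^2\psi_r^2)\,dr\le\tfrac34R^2P .
\]
At $r=R$, \eqref{outside} gives $c\ge\frac78$, and hence
$(\psi+sc)^2\ge(1+c)^2s^2\ge3s^2$. Therefore $R^2s(R)^2\le P$, which proves the
claim.

In the second integral of $B_a$, both terms are pointwise non-negative for each
of our two weights. Using also $\int_0^\infty\psi\psi_r\,dr=0$, we obtain
\[
B_{a_R}(\psi)\ge\int_0^R\frac{4\psi gs^2}r\,dr,\qquad
B_1(\psi)\ge\int_0^\infty\Big(\frac{\psi\sin2\psi}r+\frac{g^2}{r^3}\Big)dr .
\]
It remains to verify the pointwise inequality
\[
\mathbf 1_{r\le R}\,4\psi gs^2+\mu\psi\sin2\psi+\mu\,\frac{g^2}{r^2}
\ge\frac{\mu^2}2\psi^2 .
\]
Where $|\psi|\le1$ it follows from $\psi\sin2\psi\ge\frac12\psi^2$ and
$\mu\le1$. Where $|\psi|>1$ we have $r\le R$ by \eqref{outside}, and
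$g/\psi\ge\frac12$. The left side is then at least
\[
2\psi^2s^2-2\mu|\psi s|+\mu^2\psi^2\ge-\frac{\mu^2}2+\mu^2\psi^2
\ge\frac{\mu^2}2\psi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mor}]
Let $X=\sup_I\|\vec u\|_{\en}$. The energy identity and \eqref{energy} give
$X^2\lesssim_A\|\vec u(t_0)\|_{\en}^2+X\|F\|_{L^1(I;L^2)}$, and so
\[
X\lesssim_A\|\vec u(t_0)\|_{\en}+\|F\|_{L^1(I;L^2)} .
\]
By \eqref{norms}, Lemma \ref{positive} applies at every time with $R=1+4A^2$.
Integrate the identity for $Q_a$ over $I$. Since $a$ and $rb$ are bounded in
terms of $A$, Cauchy--Schwarz and \eqref{norms} yield
\[
\|r^{-3/2}u\|_{L^2(I;L^2)}^2=\int_I\int_0^\infty\frac{\psi^2}r\,dr\,dt
\lesssim_AX^2+X\|F\|_{L^1(I;L^2)} .\qedhere
\]
\end{proof}

\section{Uniqueness argument}

We now apply Proposition \ref{mor} twice.

\subsection{Step 1}
The first application produces a final state, with convergence in the energy
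norm.

\begin{lem}\label{final}
Let $u$ solve \eqref{ueq} on $[0,T)$, where $T\le\infty$, with
$\|\vec u(t)\|_{\HH}\le A$. Then there is a free wave $v$ such that
\[
\|\vec v(0)\|_{\HH}\le A,\qquad\lim_{t\to T}\|\vec u(t)-\vec v(t)\|_{\en}=0 .
\]
\end{lem}

\begin{proof}
Proposition \ref{mor} with $F=0$ shows that $r^{-3/2}u\in L^2([0,T);L^2)$. For
$0\le t<t'<T$, set
\[
\vec f:=S(-t')\vec u(t')-S(-t)\vec u(t)
=-\int_t^{t'}S(-\tau)\big(0,\NN(u(\tau))\big)\,d\tau .
\]
By interpolation, \eqref{dual} and \eqref{N3},
\[
\|\vec f\|_{\en}^2
\le\|\vec f\|_{\dot H^2\times\dot H^1}\|\vec f\|_{L^2\times\dot H^{-1}}
\lesssim_A\|r^{-3/2}u\|_{L^2([t,t'];L^2)},
\]
which tends to $0$ as $t,t'\to T$. So $S(-t)\vec u(t)$ has a limit $\vec v_0$ in
$\en$, and $\|\vec v_0\|_{\HH}\le A$ by weak lower semicontinuity. Take
$\vec v(t)=S(t)\vec v_0$.
\end{proof}

\subsection{Step 2}
The second application compares two solutions in the energy norm. Only one of
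them is assumed to have a finite critical space-time norm.

\begin{lem}\label{unique}
For each $A>0$ there is $\delta_1(A)>0$ with the following property. Let $u$ and
$w$ solve \eqref{ueq} on an interval $I$, let both be bounded by $A$ in $\HH$,
and suppose that $\|w\|_{L^2(I;L^\infty)}\le\delta_1(A)$. Then
\[
\sup_I\|\vec u-\vec w\|_{\en}\lesssim_A\inf_I\|\vec u-\vec w\|_{\en} .
\]
\end{lem}

\begin{proof}
We may assume that $I$ is compact. The difference $z=u-w$ is bounded by $2A$ in
$\HH$, and it solves the same nonlinear equation with a forcing term:
\[
\Box z+\NN(z)=F:=\NN(z)+\NN(w)-\NN(z+w).
\]
By \eqref{N2},
\[
\|F\|_{L^1(I;L^2)}\lesssim_A\|w\|_{L^2(I;L^\infty)}\|r^{-3/2}z\|_{L^2(I;L^2)} .
\]
Hence Proposition \ref{mor} gives, for every $t_0\in I$,
\[
\sup_I\|\vec z\|_{\en}+\|r^{-3/2}z\|_{L^2(I;L^2)}
\lesssim_A\|\vec z(t_0)\|_{\en}+\delta_1\|r^{-3/2}z\|_{L^2(I;L^2)} .
\]
The last term is finite, by the same proposition. For small $\delta_1$ it is
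absorbed by the left side.
\end{proof}

\subsection{Proof of Theorem \ref{umain} and of Theorem \ref{main}}

\begin{proof}
By \eqref{free}, a free wave with data in $\HH$ has finite $Y(\R)$ norm. Its
$Y(J)$ norm is therefore as small as we like if $J$ is a sufficiently small
neighborhood of a given time, or of $+\infty$.

Given data in $\HH$ at a time $t_0$, Proposition \ref{small} with $T=t_0$
provides a solution $w\in L^2_tL^\infty_x$ near $t_0$. Any other solution with
these data is bounded in $\HH$ near $t_0$, so Lemma \ref{unique} shows that it
equals $w$ on a smaller neighborhood of $t_0$. The set of times at which two
solutions have the same data is thus open and closed in their common interval.
It follows that there is a unique maximal solution $u$, on an open interval
$(T_-,T_+)$.

Now assume that $\|\vec u(t)\|_{\HH}\le A$ on $[0,T_+)$, and let $v$ be the free
wave given by Lemma \ref{final} with $T=T_+$. Choose an open interval
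$J\subset(0,\infty)$ with
\[
\|v\|_{Y(J)}\le\delta:=\min\big(\delta_0(A),\tfrac12\delta_1(2A)\big),
\]
such that $J$ contains $T_+$ if $T_+<\infty$, and $J$ is unbounded if
$T_+=\infty$. Let $w$ be the solution on $J$ given by Proposition \ref{small}
with $T=T_+$. As $t\to T_+$,
\[
\|\vec u(t)-\vec w(t)\|_{\en}
\le\|\vec u(t)-\vec v(t)\|_{\en}+\|\vec v(t)-\vec w(t)\|_{\HH}\to0 .
\]
By Lemma \ref{unique}, $u=w$ on $J\cap[0,T_+)$. If $T_+$ were finite, $w$ would
extend $u$ beyond $T_+$. Hence $T_+=\infty$, and
\[
\|\vec u(t)-\vec v(t)\|_{\HH}=\|\vec w(t)-\vec v(t)\|_{\HH}\to0
\qquad\text{as }t\to\infty .
\]
This proves Theorem \ref{umain}. Theorem \ref{main} follows with $\varphi=rv$,
and by time reversal for negative times.
\end{proof}

\begin{rem}
The argument applies equally to $\Box u+\frac43u^5=0$ in $\R^{1+5}$, with radial
data in $\HH$. There $V=\psi^2+\frac29r^{-2}\psi^6$, and the weight $a=1$ alone
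gives $B_1(\psi)\ge2\int_0^\infty\psi^2r^{-1}\,dr$. So we also recover the
finite energy case of the theorem of Kenig and Merle \cite{KM11} for this
equation, which is the large data result quoted in \cite{L}.
\end{rem}

\end{document}
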